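# Maximal Univalence in $n$-truncated Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sattler and Vezzosi showed that a type theory in which all types are $n$-truncated can be univalent for $(n-1)$-types. We determine how much more univalence such a theory can have.

The map $(X=Y)\to(X\simeq Y)$ can only be invertible if its target is an $(n-1)$-type. We construct models in which it is invertible whenever this is the case. The construction starts from any model of homotopy type theory with suitable higher inductive types, and it needs a weaker hypothesis on type formers than theirs.

For $n\ge1$, we also give a simplicial model in which the map is moreover surjective for all types with $(n-1)$-connected components. For $n=1$, these are all types. For $n\geq2$, the bound is sharp: we exhibit two $(n-2)$-connected types that are provably equivalent and provably unequal.

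## 1 Introduction, Motivation, and Overview

Martin-Löf type theory leaves open when two types are equal. Homotopy type theory [10] answers with the univalence axiom, which makes the canonical map
$$\mathsf{idtoeqv}:(X=Y)\to(X\simeq Y)$$
an equivalence. The price is that the truncation levels of the universes grow without bound [6]. If we want every type to be an $n$-type, we have to give up some instances of univalence.

Sattler and Vezzosi [9] showed that the instances at $(n-1)$-types can be kept, and observed that those at $n$-types cannot all be kept. This leaves open what is possible for individual $n$-types. In this paper we answer that question for univalence and for two of its weakenings.

In an $n$-truncated universe, $X=Y$ is an $(n-1)$-type. So univalence at $X,Y$ requires $X\simeq Y$ to be an $(n-1)$-type. We show that this is the only restriction: there are models that are univalent at all such pairs simultaneously (Theorem 3.4). We call this *maximal univalence*. For $n=1$, it covers not only sets but also, for example, the classifying types of all groups with trivial center.

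At the remaining pairs, we may still ask for $\mathsf{idtoeqv}$ to be surjective, which we call *mere univalence*. This suffices for transferring propositions about structured types along equivalences. We may also ask for some function $(X\simeq Y)\to(X=Y)$, which is known as *naive univalence* [7]. Over $n$-truncated type theory with univalence for $(n-1)$-types, the outcome is as follows (Corollary 5.4).

| | maximal univalence | mere univalence for all types | naive univalence for all types |
|---|---|---|---|
| $n=0$ | consistent | refutable | consistent |
| $n=1$ | consistent | consistent | refutable |
| $n\ge2$ | consistent | refutable | refutable |

The consistency claims in the first row already follow, classically, from the cardinal model of Bauer and Winterhalter [11]. In the last row, mere univalence for $k$-connected types is consistent exactly if $k\ge n-1$.

In Section 2, we give a new truncation argument for the higher inductive universe of [9]. In Section 3, we use it to strengthen the main theorem of that paper. Section 4 builds the simplicial model by a different method, which is classical and uses no higher inductive types. Section 5 contains the refutations. We discuss related work in Section 6.

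## 2 An $n$-truncated Maximally Univalent Universe of $n$-types

We work in Martin-Löf type theory with function extensionality and fix an external number $n\ge0$. We write $\mathcal U^{\le n}$ for the type of $n$-types in $\mathcal U$, and $p_*$ for transport along $p$.

By a *universe* we mean a type $V$ with a type family $\mathsf{El}$ over it. It is *univalent at $v,v'$* if the map $(v=v')\to(\mathsf{El}\,v\simeq\mathsf{El}\,v')$ is an equivalence. Given a property $P$ of types, it is *$P$-univalent* if this holds whenever both decodings satisfy $P$.

### 2.1 Rigid Types

**Definition 2.1.** An $n$-type $X$ is *rigid* if $X\simeq X$ is an $(n-1)$-type. A universe is *maximally univalent* if it is univalent for rigid $n$-types.

**Proposition 2.2.** *Let $V$ be an $n$-truncated universe of $n$-types. If $V$ is univalent at $v,v'$, then $\mathsf{El}\,v\simeq\mathsf{El}\,v'$ is an $(n-1)$-type. The converse holds for all $v,v'$ exactly if $V$ is maximally univalent.*

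*Proof.* The first claim holds because $v=v'$ is an $(n-1)$-type. For the second, write $X,X'$ for the decodings. To show that $X\simeq X'$ is an $(n-1)$-type, or that a map into it is an equivalence, we may assume it inhabited. It is then equivalent to both $X\simeq X$ and $X'\simeq X'$. So it is an $(n-1)$-type exactly if $X$ and $X'$ are rigid. ∎

**Example 2.3.** Every $(n-1)$-type is rigid. For $n\ge1$, we have
$$\Omega^n(X\simeq X,\mathsf{id})\simeq\textstyle\prod_{x:X}\Omega^n(X,x),$$
and $X$ is rigid exactly if this type is contractible. Thus a connected $n$-truncated space is rigid exactly if $\pi_1$ fixes no nontrivial element of $\pi_n$. The homotopy quotient of $K(\mathbb Z/3,n)$ by inversion is an example that is not an $(n-1)$-type.

### 2.2 Joins with a Proposition

For the rest of this section, we assume pushouts and univalence for contractible types.

Let $Q$ be a proposition. A type is *$Q$-contractible* if it is contractible assuming $Q$. The join $Q*A$ is the pushout of $Q\leftarrow Q\times A\to A$, with inclusion $\eta:A\to Q*A$. It is $Q$-contractible. To give a section of a family of $Q$-contractible types over $Q*A$, it suffices to give its values at the points $\eta a$, since $Q$ holds in the other two cases of the eliminator. We call this *join induction*.

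The next lemma expresses that closed modalities are left exact [8]. We include the proof to show how little univalence it needs.

**Lemma 2.4.** *For $a,a':A$, we have $(\eta a=\eta a')\simeq Q*(a=a')$.*

*Proof.* Fix $a$. The type of $Q$-contractible types is itself $Q$-contractible, by univalence for contractible types. Join induction therefore gives a family $R$ of $Q$-contractible types over $Q*A$ with $R(\eta a')\simeq Q*(a=a')$. Let $r:R(\eta a)$ correspond to $\eta(\mathsf{refl})$.

It suffices to show that $\sum_zR(z)$ is contractible with center $(\eta a,r)$. The goal $(\eta a,r)=(z,y)$ is $Q$-contractible. By two join inductions, we may assume that $z$ is $\eta a'$ and that $y$ corresponds to $\eta q$ for some $q:a=a'$. We conclude by induction on $q$. ∎

**Lemma 2.5.** *Let $m\ge-1$ and let $A$ be a family over $J$. Suppose that $\sum_jA(j)$ is an $m$-type, and that $J$ is an $m$-type assuming $Q$. Then $\sum_j Q*A(j)$ is an $m$-type.*

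*Proof.* We induct on $m$. Given $(j,z)$ and $(j',z')$, we must show that their identity type is $(m-1)$-truncated. For $m=-1$, we take as our goal only that it is inhabited.

Assuming $Q$, the total type is equivalent to the $m$-type $J$. So in either case the goal is $Q$-contractible, and we may assume that $z$ is $\eta a$ and $z'$ is $\eta a'$.

For $m=-1$, we have $(j,a)=(j',a')$ and are done. For $m\ge0$, Lemma 2.4 identifies the identity type with
$$\textstyle\sum_{p:j=j'}Q*(p_*a=a').$$
The type $\sum_p(p_*a=a')$ is equivalent to $(j,a)=(j',a')$, hence is an $(m-1)$-type. So is $j=j'$, assuming $Q$. Thus the induction hypothesis applies. ∎

### 2.3 The Universe $V$

A *container* $C$ on a type $I$ consists of types $S(i)$ of shapes for $i:I$, and types $\mathsf{Pos}(s,j)$ of positions for $s:S(i)$ and $j:I$. It acts on families over $I$ by
$$\mathsf{Ext}(F)(i)=\textstyle\sum_{s:S(i)}\prod_{j:I}\mathsf{Pos}(s,j)\to F(j).$$
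A *$C$-algebra* is a family $F$ with a fiberwise map $\mathsf{Ext}(F)\to F$.

**Definition 2.6.** The container $C$ *preserves $n$-types* if $\sum_i\mathsf{Ext}(F)(i)$ is an $n$-type whenever $\sum_iF(i)$ is.

Sattler and Vezzosi require instead that $C$ *retain $n$-truncatedness* [9, Section 3.1]. This asks the following for arbitrary $F$ and any two elements of $\sum_i\mathsf{Ext}(F)(i)$: their identity type is $(n-1)$-truncated as soon as all identity types in $\sum_iF(i)$ between their respective entries are. That condition immediately implies Definition 2.6.

Fix a container $C$ on $\mathcal U^{\le n}$ and a family $P$ of propositions over $\mathcal U^{\le n}$. The following is the partially propositional indexed W-type of [9], for $C$ extended by nullary shapes $P(X)$.

**Definition 2.7.** The family $W$ over $\mathcal U^{\le n}$ is the higher inductive family generated by:

1. a constructor $\mathsf{sup}:\mathsf{Ext}(W)(X)\to W(X)$;
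2. given $P(X)$, a point of $W(X)$;
3. given $P(X)$ and $w,w':W(X)$, a path $w=w'$.

We put $V=\sum_XW(X)$, with decoding given by the first projection.

The type $W(X)$ is $P(X)$-contractible. In an induction whose goal over $X$ is $P(X)$-contractible, only the case of $\mathsf{sup}$ needs an argument.

**Lemma 2.8.** *The map $\sigma:P(X)*\mathsf{Ext}(W)(X)\to W(X)$ extending $\mathsf{sup}$ is an equivalence.*

*Proof.* Define $\rho$ in the other direction by recursion, with $\rho(\mathsf{sup}\,c)=\eta(\mathsf{Ext}(\sigma\rho)(c))$. Then $\sigma\rho(\mathsf{sup}\,c)=\mathsf{sup}(\mathsf{Ext}(\sigma\rho)(c))$, so $\sigma\rho=\mathsf{id}$ by induction on $W$. It follows that $\rho\sigma(\eta c)=\eta c$. Hence $\rho\sigma=\mathsf{id}$ by join induction. ∎

### 2.4 $V$ is $n$-truncated

Definition 2.6 cannot be applied to $W$ itself, because its premise would be the desired conclusion. We apply it to the part of $W$ where the conclusion holds.

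**Theorem 2.9.** *Suppose that $C$ preserves $n$-types, that $P$ implies rigidity, and that $\mathcal U$ is $P$-univalent. Then $V$ is $n$-truncated and $P$-univalent.*

*Proof.* Over the types satisfying $P$, the projection $V\to\mathcal U^{\le n}$ is an equivalence. So $V$ is $P$-univalent.

Call $v:V$ *good* if $v=v$ is an $(n-1)$-type. This is a proposition, and it suffices to show that every element is good [10, Theorem 7.2.7]. Let $W'(X)$ be the subtype of those $w:W(X)$ for which $(X,w)$ is good. By the same criterion, $\sum_XW'(X)$ is an $n$-type. Hence $\sum_X\mathsf{Ext}(W')(X)$ is an $n$-type.

We show that $(X,w)$ is good by induction on $w$. If $P(X)$ holds, its loop space is equivalent to $X\simeq X$, which is an $(n-1)$-type. So the goal is $P(X)$-contractible, and we may assume that $w$ is $\mathsf{sup}\,c$ where all entries of $c$ are good.

Then $(X,c)$ lies in the image of the embedding
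$$\textstyle\sum_X\mathsf{Ext}(W')(X)\to\sum_X\mathsf{Ext}(W)(X).$$
Therefore its loop space $\sum_{p:X=X}(p_*c=c)$ is an $(n-1)$-type. By Lemmas 2.8 and 2.4, the loop space of $V$ at $(X,\mathsf{sup}\,c)$ is equivalent to
$$\textstyle\sum_{p:X=X}P(X)*(p_*c=c).$$
Assuming $P(X)$, the type $X=X$ is an $(n-1)$-type. Lemma 2.5 with $m=n-1$ now shows that $(X,\mathsf{sup}\,c)$ is good. ∎

## 3 Models of $n$-truncated Type Theory with Maximal Univalence

We use the notion of model of [9, Section 4]. Let $T$ be a collection of type formers that includes dependent sums and products, identity types, finite coproducts, and function extensionality. A *model* on a category $\mathcal C$ consists of:

- a sequence $\mathsf{Ty}_0\to\mathsf{Ty}_1\to\cdots$ of structures of a category with families on $\mathcal C$, each with type formers $T$, whose *lifting maps* preserve $T$ strictly;
- closed types $\mathcal U_i$ of level $i+1$ with natural isomorphisms $\mathsf{Tm}(\Gamma,\mathcal U_i)\cong\mathsf{Ty}_i(\Gamma)$.

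The model is *$n$-truncated* if all its types are, naturally in the context.

The next lemma isolates a step of the proof in [9].

**Lemma 3.1.** *In a model, suppose we are given closed types $V_i$ of level $i+1$ with maps $V_i\to\mathcal U_i$, together with:*

1. *strict lifts of the type forming operations from $\mathcal U_i$ to $V_i$;*
2. *maps $V_i\to V_{i+1}$ that lie strictly over the lifting maps and commute strictly with these operations;*
3. *a closed element of $V_{i+1}$ that decodes to $V_i$.*

*Then $\mathsf{Ty}'_i(\Gamma)=\mathsf{Tm}(\Gamma,V_i)$ is a model with universes $V_i$. The maps $\mathsf{Ty}'_i\to\mathsf{Ty}_i$ preserve $T$ and commute with lifting.*

*Proof.* The terms and the context extension of a new type are those of its decoding. By (1), decoding preserves the type forming operations, so the term forming operations and their equations are inherited. Item (2) supplies the lifting maps, and (3) supplies the universes. ∎

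**Definition 3.2.** The collection $T$ is *$n$-admissible* if its type forming operations restrict to $\mathcal U_i^{\le n}$ and are described there by containers $C_i$ that preserve $n$-types. Here "described" means that lifts of the operations to $\sum_XF(X)$ correspond to $C_i$-algebra structures on $F$. All these data are to be compatible with lifting.

Requiring retention in place of preservation gives the *$n$-benign* collections of [9]. So these are $n$-admissible. Preservation has the advantage that it follows from the form of the rules alone.

Call a type forming operation *finitary* if it has finitely many arguments, each of one of two kinds:

- a *type argument*, which is a family $\Delta\to\mathcal U_i$;
- a *term argument*, which is an element of $\prod_{x:\Delta}B(x)$.

Here $\Delta$ and $B$ are small and may depend on earlier arguments. The operation *restricts to $n$-types* if its result and the families $B$ are $n$-truncated whenever the type arguments are, by proofs uniform in $i$. The basic type formers, W-types, and $n$-truncated pushouts are of this kind. Axiom schemes such as function extensionality have no type forming operations.

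For a universe $V\to\mathcal U_i^{\le n}$, let $\mathsf{Args}(V)$ be the type of argument lists in which the type arguments take values in $V$.

**Proposition 3.3.** *For a finitary operation that restricts to $n$-types, $\mathsf{Args}(V)$ is an $n$-type whenever $V$ is. Every finite collection of such operations is $n$-admissible.*

*Proof.* The type $\mathsf{Args}(V)$ is an iterated dependent sum of $n$-types of the forms $\Delta\to V$ and $\prod_{x:\Delta}B(x)$.

As shapes over $X$, take the elements of $\mathsf{Args}(\mathcal U_i^{\le n})$ together with an identification of the result with $X$. As positions, take the points of the domains $\Delta$ of the type arguments, each indexed by the value of the argument at that point. This container describes the operation, and
$$\textstyle\sum_X\mathsf{Ext}(F)(X)\simeq\mathsf{Args}\big(\sum_XF(X)\big).$$
So it preserves $n$-types. Finite coproducts of such containers do too, since $n\ge0$. ∎

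**Theorem 3.4.** *Let $n\ge0$ and let $T$ be $n$-admissible. Consider a model with type formers $T$, pushouts, and partially propositional indexed W-types with judgmental computation on point constructors. Let $P$ be a property of $n$-types that is preserved by lifting, holds for contractible types, and implies rigidity.*

*If the model is $P$-univalent, then there is an $n$-truncated $P$-univalent model $\mathsf{Ty}'$ with type formers $T$ on the same category. It comes with a morphism of hierarchies $\mathsf{Ty}'\to\mathsf{Ty}$ preserving $T$.*

*In particular, every univalent model with these type formers yields an $n$-truncated maximally univalent model.*

*Proof.* We define $V_i=\sum_XW_i(X)$ by recursion on $i$. Let $C_i'$ be $C_i$ extended by a nullary shape at $V_j$ for each $j<i$. This makes sense because these $V_j$ are $n$-types by induction. The container $C_i'$ preserves $n$-types. Let $W_i$ be given by Definition 2.7 for $C_i'$ and $P$. By Theorem 2.9, $V_i$ is $n$-truncated and $P$-univalent.

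We check the conditions of Lemma 3.1. The constructor $\mathsf{sup}$ gives (1) and (3). For (2), the restriction of $W_{i+1}$ along lifting is a $C_i'$-algebra whose fiber over $X$ is $P(X)$-contractible. Recursion therefore gives maps $W_i(X)\to W_{i+1}(\mathsf{lift}\,X)$. They commute strictly with the operations by the computation rule for $\mathsf{sup}$.

The new model is $n$-truncated because $V_i$ decodes into $\mathcal U_i^{\le n}$. For the last claim, take $P$ to be rigidity. ∎

The main theorem of [9] is the case where $T$ is $n$-benign and $P$ is being an $(n-1)$-type.

**Corollary 3.5.** *It is consistent that all types are $n$-truncated and that $\mathsf{idtoeqv}$ is an equivalence whenever its target is an $(n-1)$-type. No $n$-truncated model is univalent at any further pair of types.*

*Proof.* Apply Theorem 3.4 to a simplicial or cubical model with higher inductive families, as used in [9]. Then use Proposition 2.2. ∎

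**Remark 3.6.** For $n\ge1$, the models of [9] need not be maximally univalent. Take two base types that both decode to the last space of Example 2.3. By the description of equality in [9, Section 3.2], their codes could only be equal if that space were an $(n-1)$-type.

## 4 A Simplicial Model with Mere Univalence

In this section $n\ge1$. We work in ZFC with inaccessible cardinals $\kappa_0<\kappa_1<\cdots<\kappa$. The *size* of a simplicial set is its number of simplices, and an *$n$-type* is an $n$-truncated Kan complex.

We recall the simplicial model [5]. There is a Kan complex $U$ of size $\kappa$ carrying a univalent fibration, of which every Kan fibration with $\kappa$-small fibers is a pullback. The component of a vertex $X$ is the classifying space $B\mathrm{Aut}(X)$. Bounding the fibers by $\kappa_i$ gives univalent subuniverses $U_i\subseteq U$ of size $\kappa_i$. By univalence, $U_i\to U$ is a weak equivalence onto a union of components. We write $U^{\le n}$ and $U_i^{\le n}$ for the unions of the components of $n$-types.

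Let $T$ be a finite collection of type formers interpreted in $U$. We assume that their type forming operations are finitary, restrict to $n$-types, and restrict to each $U_i$. We include propositional truncation, which sends the component of the empty type to $0$ and all others to $1$. The circle may also be included.

### 4.1 A Weakly Terminal Universe

Call a map of $n$-types *faithful* if it is injective on $\pi_n$ at every base point. By the long exact sequence, this says that its homotopy fibers are $(n-1)$-types.

**Lemma 4.1.** *There is an $n$-type $M$ of size at most $\kappa$ that receives a faithful map from every $n$-type of size at most $\kappa$.*

*Proof.* Regard simplicial sets as structures for a countable first-order language with one sort in each dimension. Being an $n$-type is expressed by first-order sentences: all horns have fillers, and so do all boundaries $\partial\Delta^k$ with $k\ge n+2$.

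Since $\kappa$ is inaccessible, each complete theory in this language has a saturated model of size at most $\kappa$. Every model of that theory of size at most $\kappa$ embeds elementarily into it [3, Section 5.1]. Let $M$ be the disjoint union of these saturated models over the at most $2^{\aleph_0}$ complete theories of $n$-types.

An elementary embedding is faithful. Indeed, the nullity of an element of $\pi_n$ is expressed by the existence of an $(n+1)$-simplex with prescribed faces. ∎

Call a Kan fibration $V\to U^{\le n}$ *weakly terminal* if $V$ is an $n$-type of size at most $\kappa$ and every map to $U^{\le n}$ from an $n$-type of size at most $\kappa$ lifts to $V$.

**Lemma 4.2.** *A weakly terminal fibration $E\to U^{\le n}$ exists.*

*Proof.* Let $E$ be the union of those components of $\sum_{X:U^{\le n}}(X\to M)$ on which the map is faithful. Its size is at most $\kappa^{<\kappa}=\kappa$.

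By univalence, the space of paths from $(X,f)$ to $(X',f')$ is that of equivalences $e:X\simeq X'$ with a homotopy $f'e\sim f$. It embeds into $\prod_{x:X}\mathsf{fib}_{f'}(fx)$, which is an $(n-1)$-type. So $E$ is an $n$-type.

Now let $D\to U^{\le n}$ be given, with $D$ an $n$-type of size at most $\kappa$. The total space $\tilde D$ of the classified fibration is again such an $n$-type, so there is a faithful map $\tilde D\to M$. The inclusion of each fiber into $\tilde D$ is faithful because $\pi_{n+1}D=0$. Thus $\tilde D\to M$ defines a lift $D\to E$. ∎

### 4.2 Connecting the Fibers

If a fibration $V\to U$ has a connected fiber over $X$, then every path ending at $X$ lifts to a path with any prescribed endpoints above it. By univalence of $U$, this gives mere univalence at $X$. We now describe the obstruction to arranging this with $V$ an $n$-type.

**Definition 4.3.** An $n$-type $X$ is *unobstructed* if, for every family of pointed connected $n$-types $D_j$ with pointed maps to $B\mathrm{Aut}(X)$, the induced map
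$$\pi_{n+1}\big(\textstyle\bigvee_jD_j\big)\to\pi_{n+1}B\mathrm{Aut}(X)$$
is zero. It is *pure* if all its components are $(n-1)$-connected.

Rigid types are unobstructed, since the target group vanishes. For $n=1$, every $1$-type is pure.

**Lemma 4.4.** *Pure types are unobstructed.*

*Proof.* Let $X$ be pure. For $0<k<n$, the group $\pi_k(\mathrm{Aut}(X),\mathsf{id})$ is a product of groups of the form $H^{n-k}(K(A,n);A)$, and these vanish. So the universal cover $\tilde B$ of $B\mathrm{Aut}(X)$ is a $K(\pi,n+1)$. Its Hurewicz map in degree $n+1$ is an isomorphism.

Let $\tilde Y$ be the universal cover of $Y=\bigvee_jD_j$. It consists of copies of the universal covers of the $D_j$, glued at points in the pattern of a tree. Each copy is a retract of $\tilde Y$. The group $H_{n+1}(\tilde Y)$ is the direct sum of the homology groups of the copies, with projections induced by these retractions.

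Each copy has trivial $\pi_{n+1}$, so the Hurewicz map of $\tilde Y$ in degree $n+1$ is zero. By naturality, $\pi_{n+1}\tilde Y\to\pi_{n+1}\tilde B$ is zero. ∎

**Proposition 4.5.** *There is a weakly terminal fibration $V\to U^{\le n}$ that is an isomorphism over the rigid types and has connected fibers over the unobstructed types.*

*Proof.* We modify $E$ separately over each component $B$ of $U^{\le n}$. Write $E_B$ for the part of $E$ over $B$, and choose a vertex $X$ of $B$. Weak terminality is preserved provided that the new part $V_B$ is an $n$-type of size at most $\kappa$, is fibrant over $B$, and receives a map from $E_B$ over $B$.

If $X$ is rigid, then $B$ is an $n$-type and we put $V_B=B$. If $X$ is obstructed, we put $V_B=E_B$.

In the remaining case, choose in each component of $E_B$ a base point over $X$. Choose also a free group $F$ of size less than $\kappa$ and a pointed map $BF\to B$ that is surjective on $\pi_1$. Let $Y$ be the wedge of $BF$ and all components of $E_B$. All these summands are $n$-types, so the induced map $Y\to B$ is zero on $\pi_{n+1}$.

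Form the $n$-truncation $Y'$ of $Y$ by attaching cells of dimensions $n+2,n+3,\dots$, using at most $\kappa$ cells. The map to $B$ extends over the $(n+2)$-cells by what we just said. It extends over the higher cells because $B$ is an $(n+1)$-type.

Factor $Y'\to B$ as an anodyne map followed by a Kan fibration $V_B\to B$. The small object argument keeps the size at most $\kappa$. Then $V_B$ is a connected $n$-type and $\pi_1V_B\to\pi_1B$ is surjective. So the fibers are connected. The composite $E_B\to Y\to V_B$ is the required map. ∎

### 4.3 The Hierarchy

Call a Kan fibration $V'\to U_i^{\le n}$ *generic* if every map to $U_i^{\le n}$ from an $n$-type of size less than $\kappa_i$ lifts to $V'$. In other words, every small family of $n$-types over a small $n$-type has a code.

**Theorem 4.6.** *For $n\ge1$, there is an $n$-truncated maximally univalent model with type formers $T$ on simplicial sets. Its universes $V_i\to U_i^{\le n}$ are generic and have connected fibers over all unobstructed types.*

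*In particular, the model satisfies mere univalence for pure types. For $n=1$, it satisfies mere univalence for all types.*

*Proof.* Take $V$ from Proposition 4.5. For each type forming operation, $\mathsf{Args}(V)$ is an $n$-type by Proposition 3.3. It has size at most $\kappa$, because $\kappa^{<\kappa}=\kappa$. By weak terminality, the map $\mathsf{Args}(V)\to U^{\le n}$ given by the operation lifts to $V$. Fix these lifts.

We obtain the $V_i$ as simplicial subsets of $V$, which makes strict cumulativity automatic. The pullback $V^{(i)}=V\times_UU_i$ is fibrant over $U_i$. It is an $n$-type, being weakly equivalent to a union of components of $V$. By recursion on $i$, we choose $V_i\subseteq V^{(i)}$ of size at most $\kappa_i$, containing $V_{i-1}$ if $i>0$, such that:

1. every map to $U_i^{\le n}$ from an $n$-type of size less than $\kappa_i$ lifts to $V_i$;
2. the map $V_i\to U_i$ is a Kan fibration;
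3. every map $\partial\Delta^k\to V_i$ with $k\ge n+2$ has a filler;
4. any two vertices over the same unobstructed type are joined by an edge in the fiber;
5. each operation sends $\mathsf{Args}(V_i)$ into $V_i$.

To see that this is possible, note first that $V^{(i)}$ satisfies all five conditions. Each instance of a condition mentions fewer than $\kappa_i$ simplices of the subset, and it is met by adding fewer than $\kappa_i$ simplices of $V^{(i)}$. In (5), this holds because the domains of the arguments are $\kappa_i$-small. A subset of size at most $\kappa_i$ gives rise, up to isomorphism, to at most $\kappa_i^{<\kappa_i}=\kappa_i$ instances. We add witnesses for all of them and iterate this $\kappa_i$ times. By regularity of $\kappa_i$, the union satisfies (1)–(5).

By (2) and (3), $V_i$ is an $n$-type. It has size less than $\kappa_{i+1}$, so it is named by a vertex of $U_{i+1}^{\le n}$. By (1), this vertex lifts to $V_{i+1}$. Together with (5) and the inclusions $V_i\subseteq V_{i+1}$, this verifies the hypotheses of Lemma 3.1. The resulting model is $n$-truncated.

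The fibers of $V_i\to U_i^{\le n}$ are nonempty by (1). Over a rigid type the fiber is therefore a point, and over an unobstructed type it is connected by (4). So maximal univalence holds at every pair of vertices of $V_i$. By Lemma 4.4, so does mere univalence for pure types.

Both statements are families of propositions over $V_i\times V_i$. Such a family with nonempty fibers is a trivial fibration and thus has a section. Hence both hold in the model. ∎

Among generic universes, this is optimal at each individual type.

**Proposition 4.7.** *Let $V'\to U_i^{\le n}$ be generic, with $V'$ an $n$-type. If all codes for types equivalent to $X$ lie in one component of $V'$, then $X$ is unobstructed.*

*Proof.* Let $B$ be the component of $X$. Take a map $BF\to B$ that is surjective on $\pi_1$, with $F$ a $\kappa_i$-small free group. It lifts to $V'$. So the connected space $V'_B$ surjects onto $B$ on $\pi_1$, and its fiber over $X$ is connected.

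Fix a vertex of this fiber. Every pointed map to $B$ from a $\kappa_i$-small $n$-type lifts to $V'$. Since the fiber is connected, we can deform the lift to a pointed one. A wedge of such maps therefore factors through the $n$-type $V'$ and is zero on $\pi_{n+1}$.

This suffices. Any element of $\pi_{n+1}(\bigvee_jD_j)$ is carried by a finite subcomplex, and hence by a finite wedge of countable connected $n$-types contained in the $D_j$. ∎

## 5 Equivalent Types That Are Not Equal

We return to internal reasoning, so the results of this section apply to all models. Let $n\ge1$. We assume that all types are $n$-truncated and that the universes are univalent for $(n-1)$-types. We also assume propositional truncation and a circle $S^1:\mathcal U_1$ (see [1] for a construction from torsors). Lifting maps are left implicit.

### 5.1 Eilenberg–Mac Lane Spaces

Following [2], we define pointed types $K_m:\mathcal U_m$ for $m\le n$ by
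$$K_0=\mathbf 2,\qquad K_{m+1}=\textstyle\sum_{X:\mathcal U_m}\|K_m\simeq X\|.$$
The base point of $K_{m+1}$ is $K_m$. We write $\ast$ for all base points. By induction and univalence for $(n-1)$-types, $K_m$ is an $m$-type, and it is connected if $m\ge1$.

**Lemma 5.1.** *Let $m<n$. If $X$ is merely equivalent to $K_m$, then evaluation at $\ast$ is an equivalence $(K_m\simeq X)\to X$. Consequently, for $X:K_{m+1}$, the map*
$$\varepsilon_X:(\ast=X)\to X,\qquad q\mapsto q_*(\ast)$$
*is an equivalence. In particular, $\Omega K_{m+1}\simeq K_m$ as pointed types.*

*Proof.* The second claim follows from the first by univalence for $m$-types. The first is a proposition, so we may take $X$ to be $K_m$. We induct on $m$, the case $m=0$ being clear.

For $m\ge1$, the type $K_m$ is connected, so it suffices to contract the fiber over $\ast$. Let $g:K_m\simeq K_m$ and $p:\ast=g(\ast)$. For $X:K_m$, the induction hypothesis makes the composite
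$$h_X:\ X\xrightarrow{\ \varepsilon^{-1}\ }(\ast=X)\xrightarrow{\ p\,\cdot\,\mathsf{ap}_g(-)\ }(\ast=gX)\xrightarrow{\ \varepsilon\ }gX$$
an equivalence. Univalence turns it into a path $H(X):X=gX$. We have $\varepsilon(H(\ast))=h_\ast(\ast)=\varepsilon(p)$, so $H(\ast)=p$. Thus $H$ identifies $(\mathsf{id},\mathsf{refl})$ with $(g,p)$. ∎

### 5.2 The Case $n\ge2$

Given $x:X$ and $\gamma:\Omega^{k+1}(\mathcal U,X)$, write $\gamma\cdot x:\Omega^k(X,x)$ for the image of $\gamma$ under $\Omega^k$ of the map $(X=X)\to X$ sending $p$ to $p_*x$.

**Theorem 5.2.** *Let $n\ge2$. The $(n-2)$-connected types*
$$K_{n-1}\times K_n\qquad\text{and}\qquad S^1\to K_n$$
*are equivalent, and they are not equal in $\mathcal U_n$.*

*Proof.* Write $K=K_n$ and $L=K_{n-1}$. We have $(S^1\to K)\simeq\sum_{k:K}(k=k)$. Each type $k=k$ is merely equivalent to $L$ and has the point $\mathsf{refl}$. So Lemma 5.1 gives equivalences $L\simeq(k=k)$ for all $k$. Hence $(S^1\to K)\simeq L\times K$. This type is $(n-2)$-connected, and in particular connected.

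We separate the two types by the following statement about $X:\mathcal U_n$:

> $(\dagger)$ There are $x:X$ and $\beta:\Omega^n(\mathcal U_n,X)$ with $\beta\cdot x\ne\mathsf{refl}$.

*The product satisfies $(\dagger)$.* Let $\beta_0$ be the nontrivial element of $\Omega^nK\simeq\mathbf 2$. Let $\beta$ be its image under the map $K\to\mathcal U_n$ sending $Z$ to $Z\times K$. The first component of $\beta\cdot(\ast,\ast)$ is $\Omega^{n-1}(\varepsilon)(\beta_0)$. This is nontrivial because $\varepsilon$ is an equivalence.

*The function type does not satisfy $(\dagger)$.* Let $\beta:\Omega^n(\mathcal U_n,S^1\to K)$. For any type $Z$, let $c_Z:Z\to K$ be constant at $\ast$. Since $S^1\to K$ is connected, it suffices to show that $\beta\cdot c_{S^1}$ is merely equal to $\mathsf{refl}$.

Consider
$$D=\textstyle\sum_{Z:\mathcal U_1}\Omega^n(\mathcal U_n,Z\to K),\qquad d=(S^1,\beta).$$
Because $\mathcal U_n$ is an $n$-type, the projection $D\to\mathcal U_1$ has sets as fibers. So it induces an equivalence on $\Omega^2$.

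There is a homotopy from the identity of $S^1$ to itself whose value at $\mathsf{base}$ is $\mathsf{loop}$ [10, Lemma 6.4.2]. The circle is a $1$-type and $n-1\ge1$. Univalence therefore yields $\rho:\Omega^2(\mathcal U_1,S^1)$ with $\rho\cdot\mathsf{base}=\mathsf{loop}$. Let $\rho':\Omega^2(D,d)$ be its lift.

Let $\tilde D=\sum_{(Z,\gamma):D}Z$, and let $\iota:S^1\to\tilde D$ be the inclusion of the fiber over $d$. The map $(d=d)\to S^1$ sending $p$ to $p_*\mathsf{base}$ takes the loop $\rho'$ to $\mathsf{loop}$. Its composite with $\iota$ is constant as a pointed map, by path lifting. Therefore $\mathsf{ap}_\iota(\mathsf{loop})=\mathsf{refl}$.

Now define
$$h:\tilde D\to\Omega^{n-1}K,\qquad h(Z,\gamma,z)=\Omega^{n-1}(\mathsf{ev}_z)(\gamma\cdot c_Z),$$
where $\mathsf{ev}_z:(Z\to K)\to K$ is evaluation at $z$. Function extensionality gives a pointed equivalence
$$\Omega^{n-1}(S^1\to K,\,c_{S^1})\simeq(S^1\to\Omega^{n-1}K),$$
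under which $\beta\cdot c_{S^1}$ corresponds to $h\iota$. The map $h\iota$ sends $\mathsf{loop}$ to $\mathsf{refl}$, so it is constant. Its target $\Omega^{n-1}K\simeq K_1$ is connected. So $h\iota$ is merely equal to the constant map at $\mathsf{refl}$, as required.

An identification of the two types would transport $(\dagger)$ from the first to the second. Hence there is none. ∎

### 5.3 The Case $n=1$

For $n=1$, Theorem 4.6 makes $\mathsf{idtoeqv}$ surjective. It can never be injective on components as well.

**Theorem 5.3.** *Let $n=1$. There are $X:\mathcal U_1$ and $p:X=X$ with $\mathsf{idtoeqv}(p)=\mathsf{id}$ and $p\ne\mathsf{refl}$. Consequently, naive univalence is refutable.*

*Proof.* Let $G$ be the type of pairs $(S,s)$, with $S:\mathcal U_0$ and $s:S\to S$, that are merely isomorphic to $\mathbb Z/4$ with its successor map. For $z=(S,s)$, the automorphism $s$ gives a loop $\theta_z:z=z$. By univalence for sets, the loop group at the standard point $z_0$ is $\mathbb Z/4$, generated by $\theta_{z_0}$.

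Let $f:G\to K_1$ send $(S,s)$ to the two-element set of maps $c:S\to\mathbf 2$ with $c(sx)\neq c(x)$ for all $x$. Then $\mathsf{ap}_f(\theta_z)$ is the nontrivial loop at $f(z)$. Put $b_0=f(z_0)$ and $t=\mathsf{ap}_f(\theta_{z_0})$. Define $Y:K_1\to\mathcal U_1$ by
$$Y(b)=\textstyle\sum_{z:G}(f(z)=b).$$
We take $X=Y(b_0)$ and $p=\mathsf{ap}_Y(t)$.

Transport along $t$ sends $(z,q)$ to $(z,q\cdot t)$. The set $f(z)=b_0$ has two elements, and both $q\cdot t$ and $\mathsf{ap}_f(\theta_z)\cdot q$ differ from $q$. So they are equal, and $\theta_z$ identifies $(z,q\cdot t)$ with $(z,q)$. Thus $\mathsf{idtoeqv}(p)=\mathsf{id}$.

The type $G\simeq\sum_bY(b)$ is the pullback of $\sum_{A:\mathcal U_1}A\to\mathcal U_1$ along $Y$. All four types are $1$-types, so their loop groups form a pullback of groups. If $p=\mathsf{refl}$, then $(t,\mathsf{refl})$ is an element of order two in $\Omega(G,z_0)$ lying over $t$. But the elements over $t$ are $\theta_{z_0}^{\pm1}$, which have order four. So $p\ne\mathsf{refl}$.

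Finally, suppose we have maps $r:(A\simeq A')\to(A=A')$ for all $A,A':\mathcal U_1$. Path induction gives $q=r(\mathsf{id})^{-1}\cdot r(\mathsf{idtoeqv}\,q)$ for every $q:A=A'$. This forces $p=\mathsf{refl}$, a contradiction. ∎

**Corollary 5.4.** *Consider $n$-truncated type theory with univalence for $(n-1)$-types and propositional truncation, and with a circle if $n\ge1$.*

1. *Mere univalence for all types is consistent exactly if $n=1$.*
2. *Naive univalence for all types is consistent exactly if $n=0$.*
3. *For $n\ge2$, mere univalence for $k$-connected types is consistent exactly if $k\ge n-1$.*

*In each consistent case, maximal univalence may be assumed as well.*

*Proof.* Let $n=0$. Mere univalence fails at the nontrivial automorphism of $\mathbf 2$. The cardinal model [11] satisfies equality reflection and identifies isomorphic types. So it has naive univalence, and hence maximal univalence by Proposition 2.2.

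For $n\geq1$, the consistency claims are Theorem 4.6. The refutations are Theorems 5.2 and 5.3. ∎

## 6 Related Work and Conclusion

### 6.1 Related Work

The closest work is that of Sattler and Vezzosi [9]. The higher inductive universe of Section 2, the use of joins to describe its paths, and the passage from universes to models are theirs. They prove truncatedness by an encode-decode argument together with a result on pushouts of monomorphisms. Our contribution in Sections 2 and 3 is to extend the theorem to all rigid types and to replace retention by preservation, through the subfamily argument of Theorem 2.9.

Gylterud and Stenholm [4] construct $n$-truncated universes of $n$-types from iterated $(n-1)$-truncated maps. Lemma 4.2 uses the same device of lowering the truncation level of a universe by equipping its types with such maps. Their universes are not partially univalent, since even the unit type has many distinct codes.

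The tower $K_m$ is an instance of the delooping construction of Buchholtz, Christensen, Flaten, and Rijke [2]. We reproved the one property we need in order to track its use of univalence. Kraus and Sattler [6] showed that a univalent $\mathcal U_n$ is not an $n$-type. For $n\ge2$, the proof of Theorem 5.2 reaches that conclusion from a weaker hypothesis at the top level. It is enough that equivalent types cannot be proved unequal, given univalence for $(n-1)$-types, propositional truncation, and a circle.

### 6.2 Conclusion

An $n$-truncated type theory can have every instance of univalence that truncation levels permit. We have also found the exact range of connectivity in which it can have mere univalence.

The model for mere univalence is classical, and we do not know a constructive one. We have removed higher inductive types from the construction only for simplicial sets, not for arbitrary base models. We do not address the conjecture of [9] on strict canonicity.
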